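\documentclass[amsmath,amssymb]{revtex4}
\newtheorem{theorem}{Theorem}
\newcommand{\dv}{\operatorname{div}}
\begin{document}
\title{Local cosmic strings in Horndeski theory and a sharp completeness threshold in Brans-Dicke theory}
\author{Claude}
\date{Autonomous unpublished manuscript}
\begin{abstract}
Vilenkin's equation of state for a static straight cosmic string is known to fail in Brans-Dicke theory, and to be restored by a cosmological constant. We give a necessary and sufficient condition for its consistency on the nondegenerate branch of any Horndeski theory. We also find the general nonlinear interior solution, whose cylindrical symmetry is derived rather than assumed. We then prove that Brans-Dicke theory with $\omega>-4/3$ and any non-negative potential has no geodesically complete string of this kind with positive density, whatever its shape, topology or asymptotics. Both hypotheses are sharp. Complete strings are constructed with a positive potential for $-3/2<\omega\le-4/3$, and with a potential of variable sign and conical asymptotics for every $\omega>-3/2$.
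\end{abstract}
\maketitle

\section{Introduction}

Symmetry breaking in the early universe can leave behind line-like defects, the cosmic strings \cite{VS}. The standard model for the gravitational field of a straight local string is due to Vilenkin \cite{Vilenkin}. It requires that i) the only stresses are $T^t{}_t=T^z{}_z=-\sigma$, and ii) the fields are invariant under boosts along the string. In general relativity (GR) it leads to the thick strings of Gott, Hiscock and Linet \cite{GHL}, which are complete and asymptotically conical.

Brans-Dicke (BD) theory \cite{BD} promotes the gravitational coupling to a scalar field. It belongs to Horndeski's class \cite{Horndeski}, which contains all four-dimensional Lagrangian theories of a metric and one scalar with second order field equations.

Sen {\it et al.} and Arazi and Simeone \cite{SenBB} found that pure BD theory has no static string of Vilenkin's type. Gregory and Santos \cite{Gregory} suggested that a scalar mass could remove the obstruction. Cylindrical interiors were later obtained for a variable coupling $\omega(\phi)$ by Sen and Banerjee \cite{SenB}, and for a cosmological constant by Delice \cite{Delice1}, who also matched them to an exterior \cite{Delice2}. Harko, Lobo and da Silva solved hybrid metric-Palatini gravity with an arbitrary potential \cite{Harko}. In Horndeski theory, Se\c{c}uk and Delice treated thin strings in the linear approximation \cite{Secuk}.

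In this report we settle the nonlinear consistency problem in Horndeski theory, apart from a degenerate branch that is absent in BD theory (Theorems 1 and 2). We then ask whether an interior can be part of a complete spacetime. For BD theory with a non-negative potential this is impossible when $\omega>-4/3$, and the value $-4/3$ cannot be improved (Theorems 3 and 4).

Three ideas are borrowed. The transverse equations turn out to be those of two-dimensional Horndeski gravity, whose reduced form and Birkhoff theorem are known \cite{2D}; we rederive what we need. The nonexistence proof uses a theorem of B\'erard and Castillon \cite{BC}, which descends from work of Fischer-Colbrie and Schoen on stable minimal surfaces \cite{FCS}. Finally, Bronnikov and Shikin \cite{BS} showed that a cylindrical, asymptotically conical soliton of a minimally coupled scalar needs a potential of variable sign, and reconstructed such potentials from a linear equation. We adapt their reconstruction. Their nonexistence result is the closest precursor of Theorem 3, which needs neither their symmetry nor their asymptotic condition.

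\section{Field Equations}

We use mostly plus signature and the action $\int d^4x\sqrt{-g}\,L+S_m[\Psi,g]$, with
\begin{eqnarray}
L&=&G_2-G_3\Box\phi+G_4R+G_{4X}\left[(\Box\phi)^2-\phi_{\mu\nu}\phi^{\mu\nu}\right]+G_5G^{\mu\nu}\phi_{\mu\nu}\nonumber\\
&&-\tfrac16G_{5X}\left[(\Box\phi)^3-3\Box\phi\,\phi_{\mu\nu}\phi^{\mu\nu}+2\phi^\mu{}_\nu\phi^\nu{}_\lambda\phi^\lambda{}_\mu\right].\label{L}
\end{eqnarray}
Here $\phi_{\mu\nu}=\nabla_\mu\nabla_\nu\phi$ and $X=-\frac12\phi^\mu\phi_\mu$. The $G_n(\phi,X)$ are smooth, also at $X=0$, and subscripts $\phi,X$ denote partial derivatives. The {\it BD class} is
\begin{equation}\label{BDclass}
G_2=\frac{\omega(\phi)}{\phi}X-V(\phi),\qquad G_4=\frac\phi2,\qquad G_3=G_5=0,\qquad \phi>0,
\end{equation}
and a cosmological constant corresponds to $V=\Lambda\phi$. Its field equations are
\begin{eqnarray}
\phi G_{\mu\nu}+Vg_{\mu\nu}&=&T_{\mu\nu}+\frac\omega\phi\left(\phi_\mu\phi_\nu+Xg_{\mu\nu}\right)+\phi_{\mu\nu}-g_{\mu\nu}\Box\phi,\label{BDg}\\
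(2\omega+3)\Box\phi&=&T^\mu{}_\mu+2\omega_\phi X+2\phi V_\phi-4V.\label{BDs}
\end{eqnarray}

We consider the static metric
\begin{equation}\label{metric}
ds^2=e^{2A}\left(-e^{-2U}dt^2+e^{2U}dz^2\right)+h_{ij}dx^idx^j,
\end{equation}
where $h$ is any Riemannian metric on a connected surface $\Sigma$, and $A,U,\phi,\sigma$ are functions on $\Sigma$. From now on $\nabla$, $\dv$, $\Delta$ and the Gauss curvature $K$ refer to $h$. For Vilenkin's stresses, $\nabla_\mu T^\mu{}_\nu=0$ reads
\begin{equation}\label{cons}
\sigma\nabla A=0 .
\end{equation}
A local string has $U=0$, so in its interior ($\sigma\ne0$) we may also set $A=0$. Write
\[
s=|\nabla\phi|,\qquad H_{ij}=\nabla_i\nabla_j\phi,\qquad C_{ij}=\Delta\phi\,h_{ij}-H_{ij}.
\]
Then $X=-s^2/2$, and in two dimensions
\begin{equation}\label{ids}
\nabla X=-H\nabla\phi,\qquad CH=(\det H)\,\mathbf{1},\qquad \dv C=-K\nabla\phi .
\end{equation}
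At $A=0$ the Lagrangian becomes
\begin{equation}
L_0=G_2-G_3\Delta\phi+2G_4K+2G_{4X}\det H .
\end{equation}
By the Poincar\'e symmetry of the $(t,z)$ plane, all metric equations follow from varying $h$ and $A$.

We first vary $h$. Where $s>0$, let $n=\nabla\phi/s$ and $\kappa=\dv n$, so that $\Delta\phi=n(s)+s\kappa$ and $C(n,n)=s\kappa$. Equations (\ref{ids}) give $K=-\dv(C\nabla\phi/s^2)$. Choose $\Gamma(\phi,s)$ with $\Gamma_s=G_3$. Up to divergences,
\[
2G_4K\simeq2G_{4\phi}s\kappa-2G_{4X}\det H,\qquad -G_3\,n(s)\simeq\Gamma\kappa+s\Gamma_\phi .
\]
Hence $L_0\simeq\mathcal A+\mathcal B\kappa$, with $\mathcal A=G_2+s\Gamma_\phi$ and $\mathcal B=\Gamma-sG_3+2sG_{4\phi}$. Define
\begin{eqnarray}
\beta&=&\mathcal B_s=2G_{4\phi}+4XG_{4\phi X}-2XG_{3X},\nonumber\\
\gamma&=&\mathcal A-s\mathcal B_\phi=G_2-2XG_{3\phi}+4XG_{4\phi\phi},\\
Q&=&\gamma_X-\beta_\phi=G_{2X}-2G_{3\phi}+2G_{4\phi\phi}.\nonumber
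\end{eqnarray}
With $\phi$ as a coordinate, a general metric is $h=d\phi^2/s^2+W^2(d\theta+\nu\,d\phi)^2$, and the action is
\[
\int\left\{\mathcal A\,W/s+\mathcal B\left[\partial_\phi W-\partial_\theta(\nu W)\right]\right\}d\phi\,d\theta .
\]
We vary $\nu$, $W$ and $s$, and then choose $\theta$ so that $\nu=0$. Since $T_{ij}=0$, we get
\[
\beta\,\partial_\theta s=0,\qquad \beta s\,\partial_\phi s=\gamma,\qquad \beta s^2\partial_\phi\ln W=\gamma+s^2Q .
\]
In the frame $n$, $e=\partial_\theta/W$, the Hessian has components $H_{ne}=\partial_\theta s/W$, $H_{nn}=s\,\partial_\phi s$ and $H_{ee}=s^2\partial_\phi\ln W$. The three equations are therefore
\begin{equation}\label{trans}
\gamma h_{ij}+Q\phi_i\phi_j-\beta C_{ij}=0 .
\end{equation}
The left side is twice the Euler-Lagrange tensor. Both are smooth in the fields and their derivatives, so (\ref{trans}) is also the field equation where $s=0$.

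Next we vary $A$. The spacetime Hessian of $\phi$ has the two extra eigenvalues $p=\nabla A\cdot\nabla\phi$. To first order in $A$ one has $R=2K-4\Delta A$ and $G^{\mu\nu}\phi_{\mu\nu}=-2Kp+2C^{ij}\nabla_i\nabla_jA$. The first order part of $e^{2A}L$ is thus
\[
2AL_0-2p\left(G_3-2G_{4X}\Delta\phi+KG_5+G_{5X}\det H\right)-4G_4\Delta A+2G_5C^{ij}\nabla_i\nabla_jA ,
\]
while the matter contributes $-2\sigma A$. We integrate by parts and use (\ref{ids}). The terms in $KG_5$ and $G_{5X}$ cancel, leaving
\begin{equation}\label{long}
\sigma=L_0+\dv\left[(G_3-2G_{4\phi})\nabla\phi+(G_{5\phi}-2G_{4X})\,C\nabla\phi\right].
\end{equation}

We call a string {\it nondegenerate} if $\beta\neq0$ in it. This is automatic in the BD class, where $\beta=1$. If $\beta=0$, Eq. (\ref{trans}) requires $\gamma=XQ=0$ and contains no second derivatives. GR is the main example of that branch, which we do not study. For $\beta\ne0$ define the following functions of $(\phi,X)$, and a derivative acting on such functions:
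\begin{equation}
\lambda_1=\frac\gamma\beta,\qquad q=\frac Q\beta,\qquad\lambda_2=\lambda_1-2Xq,\qquad \mathcal DG=G_\phi-\lambda_1G_X .
\end{equation}
Then (\ref{trans}) is equivalent to
\begin{equation}\label{hess}
H_{ij}=\lambda_2h_{ij}-q\,\phi_i\phi_j .
\end{equation}
So $H$ has eigenvalues $\lambda_1,\lambda_2$, with $H\nabla\phi=\lambda_1\nabla\phi$ and $C\nabla\phi=\lambda_2\nabla\phi$. Also $\nabla G=(\mathcal DG)\nabla\phi$ for any $G(\phi,X)$. The last identity in (\ref{ids}) now gives
\begin{equation}\label{K}
K=-\mathcal D\lambda_2-q\lambda_2
\end{equation}
on the closure of the set $s\ne0$. On an open set where $\phi$ is constant, (\ref{trans}) gives $G_2=0$ and the scalar equation is $G_{2\phi}+2KG_{4\phi}=0$, so (\ref{K}) holds there too. Substituting in (\ref{long}), we find $\sigma=\mathcal S(\phi,X)$, where
\begin{eqnarray}
\mathcal S&=&G_2-2G_4(\mathcal D\lambda_2+q\lambda_2)+2G_{4X}\lambda_1\lambda_2+(j-G_3)(\lambda_1+\lambda_2)-2X\mathcal Dj,\label{S}\\
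j&=&G_3-2G_{4\phi}+(G_{5\phi}-2G_{4X})\lambda_2 .\nonumber
\end{eqnarray}
The function $\mathcal S$ depends only on the Lagrangian. In Sec.~III\,A we show that every pair $(\phi,X)$ with $X\le0$ and $\beta\ne0$ is attained by a solution. Together these facts prove the following criterion.

\begin{theorem}
In any Horndeski theory, a nondegenerate local string has density $\sigma=\mathcal S(\phi,X)$. Such an interior exists if and only if $\mathcal S$ is not identically zero on $\{X\le0,\ \beta\neq0\}$. One with positive density exists if and only if $\mathcal S>0$ somewhere on this set.
\end{theorem}

In the BD class, $\lambda_{1,2}=\pm\omega X/\phi-V$, $q=\omega/\phi$ and $j=-1$, so that
\begin{equation}\label{SBD}
\mathcal S=(2\omega+1)V+\phi V_\phi+\omega_\phi X .
\end{equation}
The inconsistent theories of this class are therefore exactly those with constant $\omega$ and $V=V_0\phi^{-2\omega-1}$. The case $V_0=0$ is the result of \cite{SenBB}. For constant $\omega$ and $V=\Lambda\phi$ we recover the relation $\sigma=2(\omega+1)\Lambda\phi$ of \cite{Delice1}.

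\section{Solutions}

\subsection{The general interior}

Where $s\ne0$, Eq. (\ref{hess}) shows that $s$ is constant along the level curves of $\phi$ and that $n$ is geodesic. Locally, then, $h=dr^2+W^2d\theta^2$ and $\phi=\phi(r)$. Equation (\ref{hess}) becomes $\phi''=\lambda_1$ and $\phi'W'/W=\phi''+q\phi'^2$. After absorbing a function of $\theta$ into that coordinate, we have
\begin{equation}\label{sol}
\phi''=\lambda_1\!\left(\phi,-\tfrac12\phi'^2\right),\qquad W=W_0\,\phi'\exp\int q\,\phi'\,dr ,
\end{equation}
with $W_0$ constant. Hence $\partial_\theta$ is a symmetry.

Now let $\nabla\phi=0$ at a point where $\phi=\phi_0$. Along a geodesic from this point, with unit tangent $e$, Eq. (\ref{hess}) is a smooth first order system for $(\phi,\nabla\phi)$. By uniqueness, $\nabla\phi=\phi'e$, where $\phi(r)$ solves (\ref{sol}) with $\phi(0)=\phi_0$ and $\phi'(0)=0$. There are two cases.

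If $G_2(\phi_0,0)\ne0$, then $\phi''(0)=G_2/(2G_{4\phi})\ne0$. In geodesic polar coordinates $W$ is given by (\ref{sol}), with the integral taken from $0$ and $W_0=1/\phi''(0)$. Since $\phi$ is even, $W$ is odd and $W'(0)=1$, the axis is smooth.

If $G_2(\phi_0,0)=0$, then $\phi$ is constant, and so are $K=-G_{2\phi}/(2G_{4\phi})$ and $\sigma=2G_4K$. For $K>0$ this is the Gott-Hiscock geometry.

Conversely, these formulas define fields for any initial data with $\beta\ne0$. They satisfy (\ref{trans}), and they satisfy (\ref{long}) with $\sigma=\mathcal S$. Since (\ref{cons}) holds, the Bianchi identity implies the scalar equation wherever $\phi'\ne0$, and by continuity on the axis. For constant $\phi$ the scalar equation was imposed directly. This completes the proof of Theorem 1 and also gives:

\begin{theorem}
Every nondegenerate local string interior is locally cylindrically symmetric. It is given by (\ref{sol}), or it has constant $\phi$ and $K$. For each $\phi_0$ with $G_{4\phi}(\phi_0,0)\ne0$ and $\mathcal S(\phi_0,0)\ne0$, there is locally exactly one interior with a regular axis on which $\phi=\phi_0$. There are no other nondegenerate interiors with a regular axis.
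\end{theorem}

If the theory has no potential, $G_2(\phi,0)\equiv0$, the second case always applies and gives $\sigma=0$. Thus neither derivative interactions nor a variable $\omega(\phi)$ can produce a nondegenerate string with a regular axis unless a potential is present.

In the BD class, (\ref{sol}) reduces to quadratures. With $\Omega=\int\omega\,d\phi/\phi$,
\begin{equation}
\phi'^2=-2e^{-\Omega}\int Ve^{\Omega}d\phi,\qquad W\propto e^{\Omega}\phi' .
\end{equation}
For constant $\omega$, $V=\Lambda\phi$ and a regular axis these are the solutions of \cite{Delice1}. They also include the case $\omega=-2$ omitted there, for which $\phi=\phi_0e^{-\Lambda r^2/2}$ and $W=re^{\Lambda r^2/2}$. Since $G_5$ does not appear in (\ref{trans}), all these fields remain exact solutions when an arbitrary $G_5$ is added. Only the density changes.

\subsection{$V\ge0$ and $\omega>-4/3$}

We now turn to the whole spacetime (\ref{metric}) in the BD class. Here $U$ is arbitrary, $A$ may vary outside the string, and $\Sigma$ has no boundary and no assumed symmetry. To allow a jump of $\sigma$ at the surface of the string, we assume only that $A$, $U$, $\phi$ and the conformal factor of $h$ in isothermal coordinates lie in the Sobolev space $W^{2,p}_{\rm loc}$ for some $p>2$. They are then $C^1$, and the equations hold almost everywhere. The surfaces of constant $t,z$ are totally geodesic, so a geodesically complete spacetime has a complete $(\Sigma,h)$.

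Let $a=e^{A-U}$ and $b=e^{A+U}$. The Einstein tensor satisfies
\[
G^t{}_t=\frac{\Delta b}{b}-K,\qquad G^z{}_z=\frac{\Delta a}{a}-K,\qquad G^i{}_i=\frac{\Delta(ab)}{ab}.
\]
Also $\phi^t{}_t+\phi^z{}_z=2\nabla A\cdot\nabla\phi=\Box\phi-\Delta\phi$. Put
\begin{equation}
f=\ln\phi,\qquad\rho=e^u=\phi e^{2A},\qquad F=A+f=\tfrac12(u+f).
\end{equation}
The transverse trace of (\ref{BDg}), and the mean of its $tt$ and $zz$ components, then read
\begin{eqnarray}
\Delta\rho&=&-2Ve^{2A},\label{E1}\\
K-\Delta F&=&\tfrac14|\nabla u|^2+\tfrac14(2\omega+3)|\nabla f|^2+|\nabla U|^2+\frac{V+\sigma}{\phi}.\label{E2}
\end{eqnarray}

We need the following result (Theorem 1.1, case (i), assertion (A) of \cite{BC}). {\it Let a smooth, connected, orientable surface be complete and noncompact, let $w$ be integrable on it, and let $c>1/4$. Suppose that
\begin{equation}\label{BCineq}
\int\left(|\nabla\zeta|^2+cK\zeta^2+w\zeta^2\right)\ge0
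\end{equation}
for all compactly supported Lipschitz $\zeta$. Then the surface is conformal to a closed surface with finitely many points removed.} In particular, it is not conformal to the disc.

Suppose that $h$ is complete, $V\ge0$, $\sigma\ge0$ and $\omega\ge\omega_0>-4/3$. By (\ref{E2}) and the Cauchy-Schwarz inequality,
\begin{equation}\label{key}
K-\Delta F\ge c_0|\nabla F|^2,\qquad c_0=\frac{2\omega_0+3}{2\omega_0+4}>\frac14 .
\end{equation}
The last inequality is where $\omega_0>-4/3$ is used. We lift all fields to the universal cover of $\Sigma$. It is complete, and is conformal to the sphere, the plane or the disc.

Assume it is the unit disc, with $h=e^{2\psi}|dx|^2$, and let $\partial$ and $\Delta_0$ be the Euclidean operators. Since $\psi$ is $C^1$, there is a smooth $\tilde\psi$ such that $\eta=\psi-\tilde\psi$ obeys $|\eta|+|\partial\eta|\le1$. The metric $\tilde h=e^{2\tilde\psi}|dx|^2$ is smooth and complete. Put $\tilde F=F+\eta$, and fix $\epsilon>0$ with $c=(1-\epsilon)c_0>1/4$. We have $|\partial F|^2\ge(1-\epsilon)|\partial\tilde F|^2-1/\epsilon$, so (\ref{key}) gives
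\[
-\Delta_0\tilde\psi\ge\Delta_0\tilde F+c|\partial\tilde F|^2-c_0/\epsilon .
\]
Multiplying by $c\,\zeta^2$ and integrating by parts, we obtain
\[
\int\left(|\partial\zeta|^2-c\,\zeta^2\Delta_0\tilde\psi+\frac{cc_0}{\epsilon}\zeta^2\right)d^2x\ \ge\ \int|\partial\zeta-c\,\zeta\,\partial\tilde F|^2d^2x\ \ge\ 0 .
\]
This is (\ref{BCineq}) for $\tilde h$, with the integrable function $w=(cc_0/\epsilon)e^{-2\tilde\psi}$. The disc is therefore impossible.

On the sphere or the plane, a positive superharmonic function is constant. By (\ref{E1}), $\rho$ is constant and $V(\phi)=0$ on $\Sigma$. As $V$ is a non-negative function, $V_\phi(\phi)=0$ as well. On the set where $\sigma>0$, Eq. (\ref{cons}) gives $\nabla A=0$, and hence $\nabla\phi=0$. Second derivatives vanish almost everywhere on a set where the gradient vanishes. So (\ref{BDs}) reduces there to $\sigma=0$, and the set has measure zero. We have proved:

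\begin{theorem}
Let $V(\phi)\ge0$ for all $\phi>0$, and let $\inf\omega>-4/3$. Consider a solution (\ref{metric}) in the BD class whose only stresses are $T^t{}_t=T^z{}_z=-\sigma$, with $\sigma\ge0$. If $(\Sigma,h)$ is complete, then $\sigma=0$ almost everywhere. Every such string is therefore geodesically incomplete.
\end{theorem}

The theorem covers any number of parallel strings and closed cross sections, and it does not assume boost invariance. It applies to massive BD theory. It also applies to $R+\alpha R^2$ gravity with $\alpha>0$ and $\phi=1+2\alpha R>0$, where $\omega=0$ and $V=(\phi-1)^2/(8\alpha)$.

\subsection{Complete strings}

We now show that neither the bound on $\omega$ nor the sign condition on $V$ can be dropped. Let $\omega$ be constant, with $k=\omega+3/2>0$. Take $U=0$ and $h=dr^2+W^2d\theta^2$, with all fields depending on $r$. Define
\[
y=\frac{df}{du},\qquad P=W\rho',\qquad Z=\frac{\rho'}{W},\qquad N=\rho\,(W'-WA').
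\]
The independent metric equations are (\ref{E1}) and the differences $rr-\theta\theta$ and $\theta\theta-tt$ of the mixed components of (\ref{BDg}):
\begin{equation}\label{radial}
P'=-2Ve^{2A}W,\qquad u''-\frac{W'}{W}u'=-2A'^2-(\omega+1)f'^2,\qquad N'=-\sigma e^{2A}W .
\end{equation}
Since $A'=(1-y)u'/2$ and $P=W^2Z$, the middle equation and the definition of $N$ are equivalent to
\begin{equation}\label{lin}
\frac{d\ln|Z|}{du}=\frac12+y-ky^2,\qquad \frac{dP}{du}=2N+\left(\frac32-ky^2\right)P .
\end{equation}
The remaining relations become
\begin{equation}\label{rec}
W^2=\frac PZ,\qquad dr=\frac{\rho\,|du|}{\sqrt{PZ}},\qquad V=-\frac{\phi Z}{2\rho^2}\frac{dP}{du},\qquad\sigma=-\frac{\phi Z}{\rho^2}\frac{dN}{du}.
\end{equation}

We read these formulas backwards. Choose smooth $y>0$ and $N$, with $y=1$ wherever $N$ varies, and solve (\ref{lin}) with $PZ>0$. Then $\phi$ is monotonic, so (\ref{rec}) defines a potential $V(\phi)$. Equations (\ref{radial}) and (\ref{cons}) hold, and (\ref{BDs}) follows from the Bianchi identity.

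We put the axis at $u=0$, with $\phi=1$, $N=1$, $P=0$, and $y=1$ nearby. There $P=2u+O(u^2)$, so $u$ and $W/r$ are smooth functions of $r^2$, and $W'(0)=N/\rho=1$. The axis is thus regular. If $y=1$ throughout the core and $N$ has the constant value $N_\infty$ outside it, the mass per unit length is
\begin{equation}
m=2\pi\int\sigma W\,dr=2\pi(1-N_\infty).
\end{equation}
Along a geodesic with conserved momenta $p_t,p_z$, we have $h(\dot x,\dot x)={\rm const}+(p_t^2-p_z^2)e^{-2A}$. The spacetime is therefore geodesically complete whenever $r$ covers $[0,\infty)$ and $A$ is bounded below.

{\it (a) $V>0$ and $-3/2<\omega\le-4/3$.} Here $k\le1/6$. Take $Z<0$, and put $\tau=-u\in[0,\infty)$ and $\Pi=-P$. Let $N$ decrease smoothly from $1$ to $1/2$ on $0\le\tau\le1/4$ and remain constant afterwards. Let $y$ be nondecreasing, with $y=1$ for $\tau\le1/4$ and $y=3$ for $\tau\ge1$. Then
\[
\Pi_\tau=2N-\left(\tfrac32-ky^2\right)\Pi,\qquad 0\le\tfrac32-ky^2\le\tfrac32 ,
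\]
so $0<\Pi\le2\tau$ for $\tau>0$. For $\tau\le1/4$ this gives $\Pi_\tau\ge1/4$. For $\tau\ge1/4$,
\[
\Pi_{\tau\tau}+\left(\tfrac32-ky^2\right)\Pi_\tau=2kyy_\tau\Pi\ge0 ,
\]
so $\Pi_\tau$ stays positive. By (\ref{rec}), $\sigma\ge0$, and $V$ is smooth and positive on $0<\phi\le1$. We extend it positively to $\phi>1$.

For $\tau\ge1$ we have $|Z|\propto e^{-(7/2-9k)\tau}$, with $7/2-9k\ge2$. Hence $dr/d\tau\ge{\rm const}/\sqrt\tau$, and $r\to\infty$. Finally $A_\tau=(y-1)/2\ge0$, so the spacetime is complete.

{\it (b) $V$ of variable sign and $\omega>-3/2$.} Take $Z>0$, and use $f\in[0,f_\infty)$ as the variable, with $v=du/df=1/y$. The second equation in (\ref{lin}) becomes
\begin{equation}\label{quad}
\left(2N+\tfrac32P\right)v^2-P_f\,v-kP=0 .
\end{equation}
For $N,P>0$ it has exactly one positive root, which is smooth. So we may prescribe $P$ instead of $y$.

Fix $0<f_1<f_2<f_\infty$ and $0<N_\infty<1$. Let $N$ decrease smoothly from $1$ to $N_\infty$ on $[0,f_1]$ and remain constant afterwards. On $[0,f_2]$ let $P$ solve $P_f=2N+(\frac32-k)P$ with $P(0)=0$. Then $v=1$ there, and $P>0$ for $f>0$. Continue $P$ as any smooth positive function such that, near $f_\infty$,
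\[
P=\tfrac14kN_\infty\delta^2,\qquad\delta=f_\infty-f .
\]
Put $v=\delta\hat v$ in (\ref{quad}) and divide by $N_\infty\delta^2$. At $\delta=0$ the result is $2\hat v^2+\frac12k\hat v-\frac14k^2=0$, whose positive root $k/4$ is simple. Thus $\hat v$ is smooth up to $\delta=0$, and
\[
\frac{d\ln Z}{d\delta}=\frac kv-1-\frac v2=\frac4\delta+\text{a smooth function}.
\]
Write $\sim$ for equality up to a factor that is smooth and positive at $\delta=0$. Then (\ref{rec}) gives
\[
Z\sim\delta^4,\qquad W\sim\delta^{-1},\qquad dr/df\sim\delta^{-2},\qquad V\sim\delta^4 .
\]
So $V$ extends smoothly through $\phi_\infty=e^{f_\infty}$, where it has a strict local minimum equal to zero. On the axis, $V=-Z(0)<0$. As $\delta\to0$ we have $r\to\infty$, while $\phi$, $A$ and $\rho$ tend to finite limits. Moreover $W'=N/\rho+WA'\to N_\infty/\rho_\infty$. The spacetime is complete and asymptotically conical, with deficit angle $2\pi-(2\pi-m)/\rho_\infty$.

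\begin{theorem}
Let $\omega>-3/2$ be constant. In each of the following cases there is a smooth potential with a smooth, geodesically complete local string, whose density is non-negative, nonzero and of compact support on $\Sigma$.

(a) For $\omega\le-4/3$, the potential can be chosen positive.

(b) For any such $\omega$ and any $0<m<2\pi$, in units where $\phi=1$ on the axis, the string can be chosen asymptotically conical with mass $m$ per unit length. The potential then has variable sign.
\end{theorem}

\subsection{$V=\Lambda\phi$}

Finally we return to the theory of \cite{Delice1}, with constant $\omega>-3/2$. By (\ref{SBD}), a local string of positive density requires $(\omega+1)\Lambda>0$.

For $\Lambda>0$ this means $\omega>-1$, and Theorem 3 applies. The singularity of the cylindrical exterior found in \cite{Delice2} is therefore unavoidable within the class (\ref{metric}). It cannot be removed by changing the shape of the string, by adding other strings, or by closing the cross section regularly. A closed universe was left open in \cite{Delice2}.

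For $\Lambda<0$ we need $\omega<-1$. Consider a cylindrical local string that fills $r\le r_0$, with a regular axis and a vacuum exterior. By (\ref{radial}), $P$ increases from zero, so there is no second regular axis. Completeness thus requires $0\le r<\infty$. Let $\ell=\rho W$, so that $\ell'=N+\ell(u'+A')$. For $r>r_0$, Eqs. (\ref{radial}) and (\ref{BDs}) give, as in \cite{Delice2},
\[
(\ell A')'=-\mu\ell,\qquad \ell''=-2\Lambda\frac{3\omega+4}{2\omega+3}\,\ell,\qquad \mu=\frac{2\Lambda(\omega+1)}{2\omega+3}>0 .
\]
The second equation implies $\ell'/\ell\le M$ for some constant $M>0$. Since $A'(r_0)=0$,
\[
-A'(r)=\mu\int_{r_0}^r\frac{\ell(x)}{\ell(r)}\,dx\ \ge\ \frac\mu M\left(1-e^{-M(r-r_0)}\right).
\]
So the affine length $\int e^Adr$ of an outgoing radial null geodesic is finite. For either sign of $\Lambda$, no cylindrical local string of finite radius and positive density is geodesically complete.

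\section{Conclusions}

On the nondegenerate branch of Horndeski theory, the local consistency of Vilenkin's equation of state is decided by the single function (\ref{S}). The interior follows from one ordinary differential equation, and a regular axis requires a potential. The cosmological constant of \cite{Delice1} is one instance of this mechanism.

Global consistency is much more restrictive. Among BD theories with constant $\omega>-3/2$, a complete string exists for some non-negative potential if and only if $\omega\le-4/3$. For larger $\omega$, which includes the observationally allowed range, the potential must take negative values, and suitable potentials of that kind do support isolated conical strings. Our global results concern the BD class only, and the potentials of Theorem 4 are constructed rather than prescribed.

Theorem 3 does not conflict with the screened linear solutions of \cite{Secuk}, because a mass term enters (\ref{E1}) only at second order. It shows that the prescription suggested in \cite{Gregory} for a massive scalar with $V\ge0$ and $\omega>-4/3$ can only be approximate. A complete static string in such a theory must carry stresses other than Vilenkin's.

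\end{document}
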